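\documentclass{amsart}

\usepackage{microtype}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\scal}{Sc}
\DeclareMathOperator{\two}{II}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Normal curvature of tori of large dimension]{Normal curvature of immersed tori \\ of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrunin asked whether every smooth immersion of the $n$-torus into a Euclidean unit ball has a point where the mean square normal curvature is at least $3n/(n+2)$, and Raffaelli proved this for $n\leq 18$. We show that the answer is negative for every $n\geq 251$, by an explicit embedding into the unit ball of $\mathbb R^{2n-1}$. We deduce that the inequality holds precisely below a critical dimension, and that the optimal constant converges, as $n\to\infty$, to a limit strictly less than $3$. We also prove a lower bound in every dimension, which shows that this limit is at least $2$.
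\end{abstract}
\maketitle

\section{Introduction}

How little can a torus bend if it has to fit in the closed unit ball $B^q\subset\mathbb R^q$? Gromov found flat tori $T^n\subset B^q$ all of whose normal curvatures equal $\sqrt{3n/(n+2)}$ \cite{gromov2022, gromov2023}, and Petrunin proved that no immersed torus has smaller maximal normal curvature~\cite{petrunin2024}.

Petrunin's argument goes through an average. Write $\two$ for the second fundamental form, and $\kappa(p)$ for the mean value of $\lvert\two(v,v)\rvert^2$ on the unit sphere of the tangent space at $p$. He obtained $\max\kappa\geq 3n/(n+2)$ under each of several hypotheses: that $n\leq4$, that the induced metric is flat, that the image lies in $\partial B^q$, or that the normal curvatures are at most $2$ \cite[Thm.~1.2]{petrunin2024}. He then asked whether any hypothesis is needed.

\begin{question}[{\cite[Q.~1.3]{petrunin2024}}]\label{q:petrunin}
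Does every smooth immersion $T^n\looparrowright B^q$ satisfy $\max\kappa\geq 3n/(n+2)$?
\end{question}

Raffaelli~\cite{raffaelli2026tori} gave a positive answer for $n\leq18$, and showed that his method stops there. We prove that some restriction on the dimension is necessary.

\begin{theorem}\label{thm:main}
For every $n\geq251$, there is a smooth embedding $T^n\hookrightarrow B^{2n-1}$ such that $\kappa(p)<3n/(n+2)$ at every point $p\in T^n$.
\end{theorem}

The proof occupies section~\ref{sec:proof}. We move a product of two Clifford tori along a closed curve, varying their radii. This reduces the problem to a second-order inequality for a curve in $\mathbb R^3$. Where the curve touches the boundary of the ball, one radius grows at the expense of the other, and this leaves just enough room for the curve to bend sharply inward. As it descends, the volume of the moving torus decreases rapidly, which creates much more room. We spend that room on a tight half-turn that sends the curve back up.

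To describe what replaces Petrunin's inequality, let
\begin{equation*}
\kappa_n=\inf\max_{T^n}\kappa,
\end{equation*}
the infimum being taken over all $q$ and all smooth immersions $T^n\looparrowright B^q$.

\begin{theorem}\label{thm:threshold}
There is an integer $N$, with $19\leq N\leq251$, such that $\kappa_n=3n/(n+2)$ for $n<N$ and $\kappa_n<3n/(n+2)$ for $n\geq N$. Moreover, the sequence $\kappa_n$ converges, and
\begin{equation*}
2\leq\lim_{n\to\infty}\kappa_n<2.9999.
\end{equation*}
\end{theorem}

Thus Question~\ref{q:petrunin} has a negative answer even asymptotically. We do not determine $N$ or the value of the limit; in particular, the question stays open for $19\leq n\leq250$. The number $251$ was chosen to keep the verification short, and we do not expect it to be optimal.

The lower bound on the limit comes from the next result, which applies to the torus by \cite{gromov1980}. Let $j_n$ be the first positive zero of the derivative of the Bessel function $J_{n/2}$.

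\begin{theorem}\label{thm:lower}
Let $M$ be a closed manifold of dimension $n\geq3$ that carries no metric of positive scalar curvature, and let $M\looparrowright B^q$ be a smooth immersion.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have
\begin{equation*}
\max\kappa\geq\min\left\{\frac{3n}{n+2},\ \frac{8(n-1)}{n(n^2-4)}\,j_n^2\right\}.
\end{equation*}
In particular, $\max\kappa>2$ if $n\geq5$.
\item If all normal curvatures are at most $3$, then $\max\kappa\geq3n/(n+2)$.
\end{enumerate}
\end{theorem}

By the comparison made in \cite[sec.~3]{raffaelli2026tori}, the minimum in (a) equals $3n/(n+2)$ exactly when $n\leq18$. So (a) recovers Raffaelli's theorem for $3\leq n\leq 18$ and continues it to all higher dimensions; for $n=19$ it gives $2.68\ldots$, against the conjectured $2.71\ldots$. Part (b) improves Petrunin's constant $2$. Both parts rest on the conformal method of \cite{petrunin2024}, in the form with a variable radial weight introduced in \cite{raffaelli2026tori}. Theorems~\ref{thm:threshold} and~\ref{thm:lower} are proved in section~\ref{sec:critical}.

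These questions belong to Gromov's study of immersions with controlled curvature~\cite{gromov2022, gromov2023, gromov2025}. For sharp bounds on the maximal normal curvature of other manifolds, see Petrunin~\cite{petrunin2024b}, Chodosh--Li~\cite{chodosh2026}, and Chow--Wan~\cite{chow2026, chow2026II}. Tori that attain Petrunin's bound are studied by Yakovlev~\cite{yakovlev2026}, and bounds on the integral of $\kappa$ in Riemannian domains by Raffaelli~\cite{raffaelli2026}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For an immersed $n$-manifold with mean curvature vector $H=\tr\two$ and scalar curvature $\scal$, set $K=n(n+2)\kappa/3$. Petrunin's form of the Gauss equation~\cite[2.1]{petrunin2024} reads
\begin{equation}\label{eq:gauss}
K=\frac{\lvert H\rvert^2+2\lvert\two\rvert^2}{3}=\lvert H\rvert^2-\frac23\scal.
\end{equation}
Our goal is an embedding with $K<n^2$ everywhere.

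The Clifford torus $Y\colon T^\ell\to\partial B^{2\ell}$, a product of $\ell$ circles of radius $1/\sqrt\ell$, is flat and satisfies $\Delta Y=-\ell Y$. Hence it has $K=\ell^2$. Other examples can be obtained by taking products.

\begin{lemma}\label{lem:product}
For $i=1,2$, let $X_i\colon M_i\looparrowright B^{q_i}$ be an immersion with $K\leq b_i^2$, where $b_i>0$. Then $M_1\times M_2$ has an immersion into $B^{q_1+q_2}$ with $K\leq(b_1+b_2)^2$. It is an embedding if $X_1$ and $X_2$ are embeddings.
\end{lemma}

\begin{proof}
Take $(a_1X_1,a_2X_2)$ with $a_i^2=b_i/(b_1+b_2)$. Both $\lvert H\rvert^2$ and $\lvert\two\rvert^2$ are additive under products, so $K\leq b_1^2/a_1^2+b_2^2/a_2^2=(b_1+b_2)^2$.
\end{proof}

Multiplying by a Clifford torus of dimension $n-251$, we see that it suffices to treat $n=251$. From now on,
\begin{equation*}
\ell=125,\qquad m=2\ell=250.
\end{equation*}
Let $c=(\zeta,\rho_1,\rho_2)$ be a smooth simple closed curve in $\mathbb R\times(0,\infty)^2$, parametrized by arc length $s$. Then
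\begin{equation}\label{eq:X}
X(s,a,b)=\bigl(\zeta(s),\,\rho_1(s)Y(a),\,\rho_2(s)Y(b)\bigr),\qquad a,b\in T^\ell,
\end{equation}
is an embedding of $T^{251}$ into $\mathbb R^{501}$, and $\lvert X\rvert=\lvert c\rvert$. Dots will denote derivatives in $s$.

\begin{lemma}\label{lem:formula}
Let $P=(0,\ell/\rho_1,\ell/\rho_2)$. The embedding \eqref{eq:X} satisfies
\begin{equation}\label{eq:K}
K=\lvert\ddot c\rvert^2-\frac23\langle P,\ddot c\rangle+\lvert P\rvert^2-\frac13\langle P,\dot c\rangle^2-\frac{2\ell}{3}\left(\frac{\dot\rho_1^2}{\rho_1^2}+\frac{\dot\rho_2^2}{\rho_2^2}\right).
\end{equation}
\end{lemma}

\begin{proof}
The induced metric is $ds^2+\rho_1^2g_0+\rho_2^2g_0$, where $g_0$ is the flat metric of $Y$. In the orthonormal frame $(1,0,0)$, $(0,Y(a),0)$, $(0,0,Y(b))$, the vector $H=\Delta X$ has components $\ddot c+\langle P,\dot c\rangle\dot c-P$. Therefore
\begin{equation*}
\lvert H\rvert^2=\lvert\ddot c\rvert^2-2\langle P,\ddot c\rangle+\lvert P\rvert^2-\langle P,\dot c\rangle^2.
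\end{equation*}
The coordinate planes have sectional curvatures $-\ddot\rho_i/\rho_i$ and $-\dot\rho_i\dot\rho_j/(\rho_i\rho_j)$. Summing them gives
\begin{equation*}
\scal=-2\langle P,\ddot c\rangle-\langle P,\dot c\rangle^2+\ell\left(\frac{\dot\rho_1^2}{\rho_1^2}+\frac{\dot\rho_2^2}{\rho_2^2}\right).
\end{equation*}
Now apply \eqref{eq:gauss}.
\end{proof}

For a piecewise smooth curve, we use \eqref{eq:K} as the definition of $K$ on each smooth piece. Since $251^2=63001$, the following is the heart of the matter.

\begin{proposition}\label{prop:curve}
There is a simple closed unit-speed curve $c$ in $B^3\cap\{\rho_1,\rho_2>0\}$, of class $\mathcal C^1$ and piecewise smooth, along which $\sup K<62998$.
\end{proposition}

\begin{proof}
We first construct an arch in the plane $\zeta=0$, and then close it up using the third dimension.

\emph{Step 1: planar curves.} In the quadrant $\rho_1,\rho_2>0$, use the orthonormal coordinates
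\begin{equation*}
(x_1,x_2)=\left(\frac{\rho_1-\rho_2}{\sqrt2},\frac{\rho_1+\rho_2}{\sqrt2}\right)=r\left(\sin\frac\phi2,\cos\frac\phi2\right),\qquad\lvert\phi\rvert<\frac\pi2.
\end{equation*}
Since $2\rho_1\rho_2=r^2\cos\phi$, in these coordinates
\begin{equation*}
P=mw\left(-\sin\frac\phi2,\cos\frac\phi2\right),\qquad\text{where}\quad w=\frac1{r\cos\phi}.
\end{equation*}
Write the unit tangent of a planar curve as $T=(\cos(\theta-\phi/2),-\sin(\theta-\phi/2))$. This is equivalent to
\begin{equation}\label{eq:polar}
\dot r=-\sin(\theta-\phi),\qquad r\dot\phi=2\cos(\theta-\phi).
\end{equation}
The signed curvature is $k=\dot\theta-\dot\phi/2$, and
\begin{equation}\label{eq:PT}
\langle P,T\rangle=-mw\sin\theta,\qquad\langle P,\dot T\rangle=-mwk\cos\theta.
\end{equation}
Moreover,
\begin{equation*}
\frac{\dot\rho_1}{\rho_1}+\frac{\dot\rho_2}{\rho_2}=-2w\sin\theta,\qquad\frac{\dot\rho_1}{\rho_1}-\frac{\dot\rho_2}{\rho_2}=\frac{\dot\phi}{\cos\phi}=2w\cos(\theta-\phi).
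\end{equation*}
Thus, for a curve in any plane $\zeta=\text{const}$, formula \eqref{eq:K} becomes
\begin{equation}\label{eq:Kplanar}
K=k^2+\frac23mwk\cos\theta+m^2w^2\left(1-\frac{\sin^2\theta}3\right)-\frac23mw^2\bigl(\sin^2\theta+\cos^2(\theta-\phi)\bigr).
\end{equation}

\emph{Step 2: the arch.} Let $g(y)=y/(y+5/4)$ for $y\geq0$, and $g(y)=0$ for $y<0$. For $0\leq\theta\leq\pi/2$, define $\phi(\theta)$ and $\Lambda(\theta)$ by $\phi(0)=\Lambda(0)=0$ and
\begin{equation}\label{eq:ode}
\frac{d\phi}{d\theta}=\frac{2\cos\phi\cos(\theta-\phi)}{\omega},\qquad\frac{d\Lambda}{d\theta}=\frac{3\bigl(\sin\theta+\sin\phi\cos(\theta-\phi)\bigr)}{\omega},
\end{equation}
where
\begin{equation*}
\omega=\frac{24}5+mg(y),\qquad y=z-\Lambda,\qquad z=1-\cos\theta.
\end{equation*}
The right-hand sides are bounded and Lipschitz, so the solution exists on the whole interval. As $\omega\geq24/5$, we have $\lvert\phi\rvert\leq5\theta/12$. Also, $d\phi/d\theta>0$ at any zero of $\phi$ in $[0,\pi/2)$. Hence
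\begin{equation}\label{eq:phi}
0<\phi\leq\frac5{12}\theta\qquad\text{for }0<\theta\leq\frac\pi2.
\end{equation}
It follows that $\sin(\theta-2\phi)\geq\sin(\theta/6)\geq(\sin\theta)/6$, and so
\begin{equation*}
0\leq\sin\phi\cos(\theta-\phi)=\frac{\sin\theta-\sin(\theta-2\phi)}2\leq\frac5{12}\sin\theta.
\end{equation*}
By \eqref{eq:ode}, this gives
\begin{equation*}
0\leq\frac{d\Lambda}{dz}\leq\frac{17}{4\omega}<1.
\end{equation*}
Consequently $y$ increases strictly from $0$, and $y\leq z\leq1$. In particular, the solution is smooth. Using $y$ as the variable, we find
\begin{equation*}
\frac{d\Lambda}{dy}\leq\frac{17/4}{\omega-17/4}=\frac{17}4\cdot\frac{y+5/4}{\frac{11}{20}(y+5/4)+my}\leq\frac{17}4\left(\frac{5/4}{11/16+my}+\frac1m\right).
\end{equation*}
Integration yields
\begin{equation*}
\Lambda\leq0.017\left(\frac54\log(1+364y)+y\right).
\end{equation*}
Since $y\leq1$, $\log365<5.9$, and $\log(1+x)\leq\sqrt x$ for $x\geq0$, we conclude that
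\begin{equation}\label{eq:Lambda}
0\leq\Lambda<0.1424,\qquad\Lambda^2\leq0.18\,y.
\end{equation}

Now fix $\delta=1/100$, set
\begin{equation*}
w=\frac{e^{\Lambda/3}}{\sqrt{1-\delta^2}},\qquad r=\frac1{w\cos\phi},
\end{equation*}
and introduce the parameter $s$ by $\dot\theta=w\omega$. The first equation in \eqref{eq:ode} gives $r\dot\phi=2\cos(\theta-\phi)$, and the second gives
\begin{equation*}
\frac{\dot r}r=\dot\phi\tan\phi-\frac{\dot\Lambda}3=w\bigl(\sin\phi\cos(\theta-\phi)-\sin\theta\bigr)=-\frac{\sin(\theta-\phi)}r.
\end{equation*}
So \eqref{eq:polar} holds: $(r,\phi)$ describes a unit-speed planar curve, on which $\theta$ and $w$ have the same meaning as in Step~1. We call it the \emph{arch}. It starts at $(x_1,x_2)=(0,\sqrt{1-\delta^2})$ with tangent $(1,0)$. By \eqref{eq:phi}, $r$ decreases and $x_1$ strictly increases along it.

\emph{Step 3: the estimate on the arch.} We have $k/w=\omega-\cos\phi\cos(\theta-\phi)$. By \eqref{eq:phi},
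\begin{equation*}
\cos\phi\cos(\theta-\phi)\geq\cos\theta,\qquad\sin^2\theta+\cos^2(\theta-\phi)\geq1.
\end{equation*}
Thus $0\leq k/w\leq\omega-\cos\theta$, and \eqref{eq:Kplanar} gives $K\leq m^2w^2(1+U)$, where
\begin{equation*}
U=\frac{\omega^2}{m^2}+\frac2{3m}\bigl((\omega-\cos\theta)\cos\theta-1\bigr)-\frac{\sin^2\theta}3.
\end{equation*}
Write $g=g(y)$. We substitute $\omega=24/5+mg$ and $\sin^2\theta=2z-z^2$, and use $(24/5-\cos\theta)\cos\theta\leq19/5$ and $1+U\leq e^U$. The result is
\begin{equation}\label{eq:KQ}
K\leq m^2e^{C+Q},
\end{equation}
where
\begin{equation*}
C=-\log(1-\delta^2)+\frac{576}{25m^2}+\frac{28}{15m}<0.007936
\end{equation*}
and
\begin{equation*}
Q=\frac{z^2}3+\frac23g(1-z)+g^2+\frac{48}{5m}g-\frac23y.
\end{equation*}
We claim that $Q\leq0$. Indeed, putting $z=y+\Lambda$ and using \eqref{eq:Lambda} together with $g\leq y$, we obtain
\begin{align*}
Q&=\frac{\Lambda^2}3+\frac23\Lambda(y-g)+\frac{48}{5m}g+\frac{y^2}3+\frac23g(1-y)+g^2-\frac23y\\
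&\leq0.06\,y+0.1\,(y-g)+0.04\,g+\frac{y^2}3+\frac23g(1-y)+g^2-\frac23y\\
&=\frac y{(y+5/4)^2}\left[y^2\left(\frac y3-\frac{17}{50}\right)+\left(\frac{11}{400}y-\frac1{30}\right)\right].
\end{align*}
Both expressions in round brackets inside the square bracket are negative for $0\leq y\leq1$, which proves the claim. Hence, along the arch,
\begin{equation}\label{eq:archbound}
K\leq62500\,e^{0.007936}<62997.98.
\end{equation}

\emph{Step 4: closing the curve.} Prolong the arch, at its end $\theta=\pi/2$, by a straight segment of length $\delta$ in the direction $T$ of its tangent. We claim that on this segment
\begin{equation}\label{eq:segment}
r\leq\sqrt{1-\delta^2},\qquad1\leq w\leq\frac{17}{16},\qquad\sin\theta\geq0.999.
\end{equation}
At the start of the segment, \eqref{eq:Lambda} gives $1/w>0.9535$, and \eqref{eq:polar} gives $r\dot r=-1/w$. Since $r\dot r$ grows at unit rate along a line, $r$ keeps decreasing. Next, as long as $1/w\geq16/17$, the function $1/w=r\cos\phi$ satisfies
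\begin{equation*}
\lvert\nabla(1/w)\rvert^2=4-3\cos^2\phi\leq4-\frac3{w^2}<1.2^2.
\end{equation*}
Because $0.9535-1.2\,\delta>16/17$, the whole segment lies in the quadrant and has $1\leq w\leq17/16$. Finally, $k=0$ implies $\lvert\dot\theta\rvert=\lvert\dot\phi\rvert/2\leq1/r\leq w$, so $\lvert\theta-\pi/2\rvert\leq0.011$. This proves \eqref{eq:segment}.

Let $\Gamma$ be the union of the prolonged arch and its image under the reflection $x_1\mapsto-x_1$. This reflection exchanges $\rho_1$ and $\rho_2$, and so preserves \eqref{eq:K}. The arc $\Gamma$ is a $\mathcal C^1$ graph over an interval of the $x_1$-axis. The strip $[-\delta,\delta]\times\Gamma$ is therefore embedded, and it lies in $B^3$ because $\zeta^2+r^2\leq1$ on it.

Define $c$ to be the stadium-shaped curve inscribed in this strip. It consists of two copies of the arch together with its mirror image, one in each of the planes $\zeta=\pm\delta$, joined by two semicircles of radius $\delta$ lying over the straight ends of $\Gamma$. It is simple, closed, $\mathcal C^1$, and piecewise smooth, and \eqref{eq:archbound} holds off the semicircles.

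By symmetry, it remains to consider one semicircle. Let $e$ be the unit vector in the $\zeta$-direction. For an angle $\alpha\in[0,\pi]$, we have
\begin{equation*}
\dot c=T\cos\alpha+e\sin\alpha,\qquad\ddot c=\delta^{-1}(-T\sin\alpha+e\cos\alpha).
\end{equation*}
We drop the last term of \eqref{eq:K}, and use \eqref{eq:segment} and the first identity in \eqref{eq:PT}:
\begin{align*}
K&\leq\frac1{\delta^2}-\frac{2mw}{3\delta}\sin\theta\sin\alpha+m^2w^2\left(1-\frac{\sin^2\theta\cos^2\alpha}3\right)\\
&\leq10000-16650\,w\sin\alpha+62500\,w^2\,(0.67+0.33\sin^2\alpha).
\end{align*}
The last expression is increasing in $w\geq1$ and convex in $\sin\alpha$. At $w=17/16$, it is less than $57300$ for $\sin\alpha=0$, and less than $62900$ for $\sin\alpha=1$. Hence $K<62900$ on the semicircles.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
For a regular curve with an arbitrary parameter, the right-hand side of \eqref{eq:K} is a continuous function $\mathcal K(c,c',c'')$. It is convex in $c''$, because the curvature vector depends linearly on $c''$ when $c'$ is fixed.

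Let $c_\varepsilon$ be the convolution of the periodic curve from Proposition~\ref{prop:curve} with a nonnegative mollifier supported in $[-\varepsilon,\varepsilon]$. By convexity, $c_\varepsilon$ lies in $B^3\cap\{\rho_1,\rho_2>0\}$. Since $c_\varepsilon\to c$ in $\mathcal C^1$, it is regular and simple for small $\varepsilon$. Moreover, $c_\varepsilon''(s)$ is an average of the values of the bounded function $\ddot c$ on $[s-\varepsilon,s+\varepsilon]$. Jensen's inequality and the uniform continuity of $\mathcal K$ on compact sets then give
\begin{equation*}
\max\mathcal K(c_\varepsilon,c_\varepsilon',c_\varepsilon'')\leq\sup\mathcal K(c,\dot c,\ddot c)+o(1)\qquad\text{as }\varepsilon\to0.
\end{equation*}
For small $\varepsilon$, the curve $c_\varepsilon$ thus defines, through \eqref{eq:X}, a smooth embedding
\begin{equation}\label{eq:example}
T^{251}\hookrightarrow B^{501}\qquad\text{with}\quad K<62998<251^2.
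\end{equation}
For $n>251$, apply Lemma~\ref{lem:product} to this embedding and the Clifford torus of dimension $n-251$. We obtain an embedding $T^n\hookrightarrow B^{2n-1}$ with $K<n^2$.
\end{proof}

\section{The critical dimension}\label{sec:critical}

We begin with the lower bounds. The following lemma is the reduction of \cite[sec.~2]{raffaelli2026tori}, with $n^2$ replaced by a parameter. Given an immersion $X\colon M\looparrowright B^q$, decompose $X=X^\top+X^\perp$ into tangential and normal parts, and set
\begin{equation*}
r=\lvert X\rvert,\qquad t=\lvert X^\top\rvert^2\in[0,r^2],\qquad c_n=\frac{4(n-1)}{n-2}.
\end{equation*}

\begin{lemma}\label{lem:conformal}
Let $M$ be as in Theorem~\textup{\ref{thm:lower}}, let $K_0>0$, and let $G$ be a smooth function of $\rho=r^2/2\in[0,1/2]$. If
\begin{equation*}
R(r,t)=nG-\frac32K_0-\frac{G^2}6(r^2-t)+\left(\frac{dG}{d\rho}-\frac{G^2}{c_n}\right)t
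\end{equation*}
is nonnegative at every point of $M$, then $\max K\geq K_0$.
\end{lemma}

\begin{proof}
Let $u=\exp\bigl(-c_n^{-1}\int G\,d\rho\bigr)$, regarded as a function on $M$. From $\nabla\rho=X^\top$, $\Delta\rho=n+\langle X^\perp,H\rangle$, and \eqref{eq:gauss}, we get
\begin{align*}
\scal-c_n\frac{\Delta u}u&=\frac32(\lvert H\rvert^2-K)+G\,(n+\langle X^\perp,H\rangle)+\left(\frac{dG}{d\rho}-\frac{G^2}{c_n}\right)t\\
&=\frac32(K_0-K)+\frac32\left\lvert H+\frac G3X^\perp\right\rvert^2+R(r,t).
\end{align*}
If $K<K_0$ everywhere, then this function is positive. Multiplying the induced metric by $u^{4/(n-2)}$ then produces a metric of positive scalar curvature~\cite[p.~146]{aubin1998}, contrary to the hypothesis on $M$.
\end{proof}

In \cite{raffaelli2026tori}, the function $J_{n/2}$ serves to show that no weight $G$ works for $K_0=n^2$ and $n\geq19$. Here we use it to build the weight. Put $\nu=n/2$ and $j=j_n$, and let $j_{\nu,1}<j_{\nu,2}<\dotsb$ be the positive zeros of $J_\nu$. We need the inequalities
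\begin{equation}\label{eq:zeros}
\sqrt{\nu(\nu+2)}<j<j_{\nu,1}
\end{equation}
and the product expansion of $J_\nu$ \cite[secs.~15.3 and 15.41]{watson1944}. The latter gives
\begin{equation*}
f(r)\coloneqq\frac{jrJ_\nu'(jr)}{\nu J_\nu(jr)}=1-\frac2\nu\sum_{i=1}^\infty\frac{j^2r^2}{j_{\nu,i}^2-j^2r^2}.
\end{equation*}
So $f$ is a smooth function of $r^2$ on $[0,1]$, decreasing from $f(0)=1$ to $f(1)=0$. Bessel's equation takes the form
\begin{equation}\label{eq:riccati}
rf'=\nu(1-f^2)-\frac{j^2r^2}\nu.
\end{equation}

\begin{lemma}\label{lem:bessel}
We have $f(r)^2\leq1-r^2$ for $0\leq r\leq1$.
\end{lemma}

\begin{proof}
Let $D(r)=J_\nu(jr)^2\,(1-r^2-f(r)^2)$. By \eqref{eq:riccati},
\begin{equation*}
D'(r)=2rJ_\nu(jr)^2\left(\frac{j^2-\nu^2}\nu f(r)-1\right).
\end{equation*}
The last factor is decreasing, so $D'$ can change sign only from positive to negative. Since $D(0)=D(1)=0$, it follows that $D\geq0$.
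\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:lower}}]
For (a), apply Lemma~\ref{lem:conformal} with
\begin{equation*}
K_0=\min\left\{n^2,\frac23c_nj^2\right\},\qquad G=\frac{3K_0}{n(1+f)}.
\end{equation*}
As $R$ is affine in $t$, only $t=0$ and $t=r^2$ need to be checked. By Lemma~\ref{lem:bessel},
\begin{equation*}
R(r,0)=\frac{3K_0}{2(1+f)^2}\left(1-f^2-\frac{K_0}{n^2}r^2\right)\geq0,
\end{equation*}
while \eqref{eq:riccati} gives
\begin{align*}
R(r,r^2)&=\frac{3K_0}{2(1+f)^2}\left(1-f^2-\frac{rf'}\nu-\frac{6K_0}{c_nn^2}r^2\right)\\
&=\frac{3K_0}{2(1+f)^2}\cdot\frac{r^2}{n^2}\left(4j^2-\frac{6K_0}{c_n}\right)\geq0.
\end{align*}
Hence $\max K\geq K_0$, which is the stated inequality. By \eqref{eq:zeros}, the second entry of the minimum in (a) exceeds $2(n-1)(n+4)/(n^2-4)>2$. The first entry exceeds $2$ when $n\geq5$.

For (b), consider $\sigma=1-\lvert X\rvert^2\geq0$ along a complete unit-speed geodesic with initial velocity $v$. The bound on the normal curvatures gives $\sigma''\leq-2+2\cdot3=4$. Thus $\sigma(0)+\sigma'(0)s+2s^2\geq0$ for all $s\in\mathbb R$, and so $\sigma'(0)^2\leq8\sigma(0)$. Since $\sigma'(0)=-2\langle X,v\rangle$ and $v$ is arbitrary, we obtain
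\begin{equation*}
t\leq2(1-r^2)\qquad\text{on }M.
\end{equation*}
With $K_0=n^2$ and Petrunin's constant weight $G=3n$, we therefore have
\begin{equation*}
R(r,t)=\frac32n^2\left(1-r^2-\frac{n-4}{2(n-1)}\,t\right)\geq0
\end{equation*}
on $M$, and Lemma~\ref{lem:conformal} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:threshold}}]
Let $b_n=\sqrt{n(n+2)\kappa_n/3}$ be the infimum of $\max\sqrt K$ over immersed $n$-tori in unit balls. The Clifford torus shows that $b_n\leq n$, and Lemma~\ref{lem:product} shows that
\begin{equation*}
b_{n+n'}\leq b_n+b_{n'}.
\end{equation*}
In particular, $b_n<n$ implies $b_{n+1}<n+1$. The set of $n$ for which $b_n<n$ contains $251$ by \eqref{eq:example}, and so it has the form $\{n\geq N\}$ with $N\leq251$. Raffaelli's theorem~\cite[Thm.~1.2]{raffaelli2026tori} says that $b_n=n$ for $n\leq18$; hence $N\geq19$.

By Fekete's lemma on subadditive sequences, $b_n/n$ converges to $\inf_n b_n/n$. Thus $\kappa_n$ converges, and \eqref{eq:example} gives
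\begin{equation*}
\lim_{n\to\infty}\kappa_n=3\inf_n\frac{b_n^2}{n^2}\leq3\cdot\frac{62998}{63001}<2.9999.
\end{equation*}
The limit is at least $2$ by Theorem~\ref{thm:lower}(a).
\end{proof}

\end{document}
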